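# The SU(2) costratification theorem: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Jarvis, Rudolph and Schmidt describe, in terms of $9j$ symbols, the states of $\mathrm{SU}(2)$ lattice gauge theory that vanish on the torus stratum. We give a short, self-contained proof of such a description for any number $N$ of off-tree links. The proof sorts the letters of a word and then truncates a Peter–Weyl series. For $N\le2$ we recover their theorem, up to a misprinted sign. For $N\ge3$ their statement is false: the proposed family spans a subspace of infinite codimension. We prove the statement with the missing family added, and we solve the resulting linear system for the costratum.

## 1. Statement and background

### 1.1 Setting

Let $G=\mathrm{SU}(2)$ and $G_{\mathbb C}=\mathrm{SL}(2,\mathbb C)$, with diagonal subgroups $T$ and $T_{\mathbb C}$. The group $G$ acts on $G_{\mathbb C}^N\cong \mathrm T^*G^N$ by simultaneous conjugation. As in [FJRS], let $\mathcal H=HL^2(G_{\mathbb C}^N,d\nu_\hbar)^G$ be the space of invariant holomorphic functions that are square integrable for Hall's measure. Let $\mathcal R\subset\mathcal H$ be the algebra of invariant representative functions, that is, invariant polynomial functions.

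The *costratum* of an orbit type stratum of the reduced phase space is the orthogonal complement of the functions in $\mathcal H$ that vanish on the stratum. For the dense stratum it is $\mathcal H$. For a one-point stratum it is the line spanned by the reproducing kernel at that point. Only the stratum of type $T$ requires work.

The $T$-fixed points of $G_{\mathbb C}^N$ form the set $T_{\mathbb C}^N$. They have momentum zero, and all but the $2^N$ central ones have stabilizer exactly $T$. By invariance and continuity, the vanishing subspace and the costratum are therefore
$$\mathcal V_T=\{f\in\mathcal H: f|_{T_{\mathbb C}^N}=0\},\qquad \mathcal H_T=\mathcal V_T^\perp .$$

The following functions vanish on $T_{\mathbb C}^N$, where $[a,b]=ab-ba$:
$$p_{rs}=\operatorname{tr}\big([a_r,a_s]^2\big),\qquad p_{rst}=\operatorname{tr}\big([a_r,a_s]a_t\big),\qquad q_{rstu}=\operatorname{tr}\big([a_r,a_s][a_t,a_u]\big).\tag{1}$$
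We take $r<s$ in the first family and $r<s<t$ in the second. In the third we take $r<s$, $t<u$ and $(r,s)\ne(t,u)$.

### 1.2 The basis and the coefficients

Let $(V_j,D^j)$ be the representation of spin $j$, of dimension $d_j$. Let $\iota^k_{ij}:V_k\to V_i\otimes V_j$ be the Clebsch–Gordan isometry with the standard real phases. It is zero if the triple $(i,j,k)$ is not admissible.

For $\mathbf j=(j^1,\dots,j^N)$, the group $G_{\mathbb C}^N$ acts on $V_{\mathbf j}=\bigotimes_i V_{j^i}$ by $D^{\mathbf j}(a)=\bigotimes_i D^{j^i}(a_i)$. Put $d_{\mathbf j}=\dim V_{\mathbf j}$. A *path* for $\mathbf j$ is a sequence $\mathbf l=(l^1,\dots,l^N)$ with $l^1=j^1$ and every $(l^{i-1},j^i,l^i)$ admissible. It defines an isometry $\alpha_{\mathbf l}=\alpha^{(N)}:V_{l^N}\to V_{\mathbf j}$ by
$$\alpha^{(1)}=1,\qquad \alpha^{(i)}=(\alpha^{(i-1)}\otimes1)\,\iota^{l^i}_{l^{i-1}j^i}.\tag{2}$$
The basis of [FJRS] is indexed by $I=(\mathbf j;j;\mathbf l;\mathbf l')$, where $\mathbf l$ and $\mathbf l'$ are paths ending at $j$:
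$$\chi_I(a)=\sqrt{d_{\mathbf j}/d_j}\ \operatorname{tr}\big(\alpha_{\mathbf l'}^*D^{\mathbf j}(a)\alpha_{\mathbf l}\big).$$

Set $C^I_{I_1I_2}=0$ unless every $(j_1^i,j_2^i,j^i)$ is admissible. Otherwise set
$$C^I_{I_1I_2}=\sqrt{\frac{d_{\mathbf j_1}d_{\mathbf j_2}d_j}{d_{j_1}d_{j_2}d_{\mathbf j}}}\ U(\mathbf l;\mathbf l_1,\mathbf l_2)\,U(\mathbf l';\mathbf l_1',\mathbf l_2'),\qquad
U(\mathbf l;\mathbf l_1,\mathbf l_2)=\prod_{i=2}^N\begin{pmatrix}l_1^{i-1}&l_2^{i-1}&l^{i-1}\\ j_1^i&j_2^i&j^i\\ l_1^i&l_2^i&l^i\end{pmatrix}.\tag{3}$$
Here an array with entries $k_1,\dots,k_9$, read by rows, denotes $\sqrt{d_{k_3}d_{k_6}d_{k_7}d_{k_8}}$ times Wigner's $9j$ symbol.

We name a few basis functions. In each case the links not mentioned carry spin $0$.

- $\chi_r$ has spin $1$ on link $r$.
- $\chi_{rs}^{k,j}$ has spin $k$ on both links $r<s$, and total spin $j$.
- $\chi_{rst}^{ll'}$ has spin $\frac12$ on the links $r<s<t$, total spin $\frac12$, and intermediate spins $l^s=l$ and $l'^s=l'$.

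Write $\mathsf C[\chi_K]$ for the matrix with entries $\mathsf C[\chi_K]^J_I=C^J_{IK}$. Each column has finitely many nonzero entries. Define
$$\begin{aligned}
A(r,s)&=\mathsf C[\chi_r]+\mathsf C[\chi_s]+\mathsf C[\chi_{rs}^{1,0}]-\tfrac2{\sqrt3}\,\mathsf C[\chi_{rs}^{1,1}]-3,\\
B(r,s,t)&=\tfrac{\sqrt3}2\big(\mathsf C[\chi^{01}_{rst}]-\mathsf C[\chi^{10}_{rst}]\big),\\
Q(r,s,t,u)&=8\,(\Gamma_{ru}\Gamma_{st}-\Gamma_{rt}\Gamma_{su}),
\end{aligned}\tag{4}$$
where
$$\Gamma_{rr}=\tfrac14\big(\mathsf C[\chi_r]-3\big),\qquad \Gamma_{rs}=\Gamma_{sr}=\tfrac{\sqrt3}8\,\mathsf C[\chi_{rs}^{1/2,1}]-\tfrac38\,\mathsf C[\chi_{rs}^{1/2,0}]\quad(r<s).$$
Let $\mathcal M$ be the finite set of matrices (4), with the same index ranges as in (1).

Finally, define the Laurent coefficients $\hat f(m)$ of $f\in\mathcal H$ by
$$f\big(\operatorname{diag}(z_1,z_1^{-1}),\dots,\operatorname{diag}(z_N,z_N^{-1})\big)=\sum_{m\in\mathbb Z^N}\hat f(m)z^m .$$
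The numbers $\hat\chi_I(m)$ are explicit products of Clebsch–Gordan coefficients; see (7).

### 1.3 Results

**Theorem 1.** *For every $N\ge1$ and $\hbar>0$ the following hold.*

**(a)** *$\chi_{I_1}\chi_{I_2}=\sum_IC^I_{I_1I_2}\chi_I$.*

**(b)** *Multiplication by $p_{rs}$, $p_{rst}$ and $q_{rstu}$ on $\mathcal R$ has matrix $A(r,s)$, $B(r,s,t)$ and $Q(r,s,t,u)$, respectively.*

**(c)** *$\mathcal V_T$ is the closed span of the functions $\sum_JM^J_I\chi_J$, for all $M\in\mathcal M$ and all $I$.*

**(d)** *For $\varphi=\sum_J\varphi^J\chi_J\in\mathcal H$, the following are equivalent:*

1. *$\varphi\in\mathcal H_T$;*
2. *$\sum_JM^J_I\,\|\chi_J\|^2\varphi^J=0$ for all $M\in\mathcal M$ and all $I$;*
3. *there are numbers $b_m$ such that $\varphi^I=\|\chi_I\|^{-2}\sum_mb_m\hat\chi_I(m)$ for all $I$.*

**Theorem 2.** *If $N\le2$, there are no matrices $Q$. If $N\ge3$ and the matrices $Q$ are omitted, the closed span in (c) has infinite codimension in $\mathcal V_T$.*

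### 1.4 Previous work and what is new

The main theorem of [FJRS] is Theorem 4.10, with Corollary 4.11. It asserts (c) and the equivalence of (d1) and (d2), using only $A$ and $B$. **It cannot be proved as printed**, for two reasons.

- It has $+2/\sqrt3$ in $A$. This is a misprint: their Lemma 4.9 has the correct sign.
- It omits $Q$, so by Theorem 2 it is false for $N\ge3$. The error comes from [FRS, Theorem 6.1], which states that the $p_{rs}$ and $p_{rst}$ generate a radical ideal. That statement is repeated in [FJRS, Theorem 4.8] and [JRS, §4.3.2]. We refute it in Section 7.

Theorem 1 is the corrected statement in the original generality, with the same Hilbert space, basis and structure constants. If one instead *defines* the subspace by the images of multiplication by $p_{rs}$ and $p_{rst}$ on $\mathcal R$, then (b) gives the printed description, with the sign corrected, for all $N$.

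The argument in [FJRS] has three stages.

1. It imports the zero locus and radical ideal theorems of [FRS], calling the latter the hard part of that paper.
2. It passes to holomorphic functions through a result of [FRS] based on the Nullstellensatz and a comparison theorem of Serre. This does not address approximation in the norm of $\mathcal H$.
3. It derives the product rule through two iterated direct sum decompositions, and expands $p_{rs}$ and $p_{rst}$ by evaluating multiple Clebsch–Gordan sums.

The sequel [JRS] extends the recoupling calculus to other groups and coupling trees. It refers to [FJRS] for the proof of the product rule.

Here the first two stages are replaced by one explicit operator $P$ and two short lemmas. The product rule comes from inserting two resolutions of the identity in a trace. The expansions come from elementary trace identities. No algebraic geometry or machine computation is needed.

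Some ingredients are known, and we reprove them. The basis is a spin network basis [Ba]. Part (a) and the expansions behind $A$ and $B$ are due to [FJRS], and our intertwiner notation is close to that of [JRS]. The algebraic content of Lemma 3 can be deduced from the description of skein algebras of abelian groups by Przytycki and Sikora [PS], together with the presentation of character schemes by Heusener and Porti [HP, Theorem 1].

What is new is the short route through $P$, the norm approximation in Lemma 4, the counterexample and corrected statement, and the solution (d3) of the linear system, which [FJRS, Remark 4.12] leaves open.

## 2. Standard inputs

Besides elementary representation theory, we use the following three facts.

**Holomorphic Peter–Weyl theorem** [Ha, Hu]. For $n\in\mathbb Z_{\ge0}^N$, let $\mathcal R_n$ be the space of invariant matrix coefficients of $D^{n/2}$. Then $\mathcal H$ is the orthogonal Hilbert sum of the $\mathcal R_n$, and
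$$\|f\|=w_n\|f\|_2\quad(f\in\mathcal R_n),\qquad w_n=\kappa\exp\Big(\frac\beta2\sum_i(n_i+1)^2\Big).\tag{5}$$
Here $\|\cdot\|_2$ is the $L^2(G^N)$ norm for Haar probability measure. The constants $\kappa,\beta>0$ are independent of $n$. In the normalization of [FJRS] they are $\beta=\hbar$ and $\kappa^2=(\hbar\pi)^{3N/2}$. Since $\nu_\hbar$ has a positive continuous density, convergence in $\mathcal H$ implies locally uniform convergence of all derivatives.

**First fundamental theorem for matrix invariants** [Pr]. The polynomials on $M_2(\mathbb C)^N$ that are invariant under simultaneous conjugation are generated by traces of products of the matrices.

**Definition of the $9j$ symbol** [Ed, §6.4]. If $\sigma$ exchanges the two middle factors of a fourfold tensor product, then
$$\sigma\,(\iota^{k_7}_{k_1k_4}\otimes\iota^{k_8}_{k_2k_5})\,\iota^{k_9}_{k_7k_8}
=\sum_{k_3,k_6}\begin{pmatrix}k_1&k_2&k_3\\k_4&k_5&k_6\\k_7&k_8&k_9\end{pmatrix}(\iota^{k_3}_{k_1k_2}\otimes\iota^{k_6}_{k_4k_5})\,\iota^{k_9}_{k_3k_6}.\tag{6}$$

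We record two consequences of Schur orthogonality. Put $\mathbf j=n/2$. The map
$$X\mapsto f=\sqrt{d_{\mathbf j}}\,\operatorname{tr}\big(D^{\mathbf j}(\cdot)X\big)$$
is an isometry from $\operatorname{End}_G(V_{\mathbf j})$, with the Hilbert–Schmidt norm, onto $(\mathcal R_n,\|\cdot\|_2)$.

First, by Schur's lemma the operators $\alpha_{\mathbf l}\alpha_{\mathbf l'}^*/\sqrt{d_j}$ form an orthonormal basis of $\operatorname{End}_G(V_{\mathbf j})$. Hence the $\chi_I$ form a basis of $\mathcal R$ and an orthogonal basis of $\mathcal H$, with $\|\chi_I\|=w_{2\mathbf j}$.

Second, the weights $m$ of $T^N$ on $V_{\mathbf j}$ have multiplicity one and satisfy $|m_i|\le n_i$. We have $\hat f(m)=\sqrt{d_{\mathbf j}}\,X_{mm}$ if $m$ is a weight, and $\hat f(m)=0$ otherwise. By (2), for a weight $m$,
$$\hat\chi_I(m)=\sqrt{d_{\mathbf j}/d_j}\ K_{\mathbf l}(m)K_{\mathbf l'}(m),\qquad K_{\mathbf l}(m)=\prod_{i=2}^N\big\langle l^{i-1},\mu_{i-1};\,j^i,\tfrac{m_i}2\,\big|\,l^i,\mu_i\big\rangle,\tag{7}$$
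where $\mu_i=(m_1+\dots+m_i)/2$. Also, by Cauchy–Schwarz,
$$\sum_m|\hat f(m)|\le d_{n/2}\,\|f\|_2\qquad(f\in\mathcal R_n).\tag{8}$$

## 3. The vanishing subspace

Let $\mathfrak I\subset\mathcal R$ be the ideal generated by the functions (1). For $m\in\mathbb Z^N$ and $f\in\mathcal R$, put
$$\tau_m=\operatorname{tr}(a_1^{m_1}\cdots a_N^{m_N}),\qquad Pf=\frac12\sum_m\hat f(m)\,\tau_m .$$
The sum is finite.

**Lemma 3 (sorting).** *For every $f\in\mathcal R$ we have $f-Pf\in\mathfrak I$.*

*Proof.* Traceless $2\times2$ matrices satisfy
$$XY=\tfrac12\operatorname{tr}(XY)+\tfrac12[X,Y],\qquad [X,[Y,Z]]=2\operatorname{tr}(XY)Z-2\operatorname{tr}(XZ)Y.\tag{9}$$
The first identity is the polarized Cayley–Hamilton theorem. The second follows from it and the anticommutator identity $[X,[Y,Z]]=\{\{X,Y\},Z\}-\{\{X,Z\},Y\}$.

Let $v_r$ be the traceless part of $a_r$, so that $a_r^{\pm1}=\frac12\operatorname{tr}a_r\pm v_r$. By (9), the $\mathcal R$-module spanned by the matrix functions
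$$1,\qquad v_t,\qquad [v_t,v_u]=[a_t,a_u]$$
is stable under left multiplication by every $v_r$. It therefore contains every word $W$ in the letters $a_r^{\pm1}$.

Multiply one of these spanning functions by $[a_r,a_s]$ and take the trace. The result is zero or, up to sign, one of the functions (1), because $\operatorname{tr}([a_r,a_s]a_t)$ is alternating in $r,s,t$. Hence
$$\operatorname{tr}([a_r,a_s]W)\in\mathfrak I\quad\text{for every word }W.$$

The commutator of any two letters has the form $\pm[a_r,a_s]$. By cyclicity of the trace, exchanging adjacent letters of $W$ thus changes $\operatorname{tr}W$ by an element of $\mathfrak I$. Let $m$ be the vector of exponent sums of $W$. Sorting the letters gives
$$\operatorname{tr}W\equiv\tau_m,\qquad \operatorname{tr}W=\operatorname{tr}W^{-1}\equiv\tau_{-m}\pmod{\mathfrak I}.$$
Since $\operatorname{tr}W$ restricts to $z^m+z^{-m}$, we get $P\operatorname{tr}W=\frac12(\tau_m+\tau_{-m})\equiv\operatorname{tr}W$.

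It remains to see that the functions $\operatorname{tr}W$ span $\mathcal R$. Extend $f\in\mathcal R$ to a polynomial on $M_2(\mathbb C)^N$ and average over $G$. The result is $G_{\mathbb C}$-invariant by analytic continuation, so it is a polynomial in traces of words. Products of traces are removed by the identity $\operatorname{tr}W\operatorname{tr}W'=\operatorname{tr}(WW')+\operatorname{tr}(W^{-1}W')$. ∎

**Lemma 4 (truncation).** *The ideal $\mathfrak I$ is dense in $\mathcal V_T$.*

*Proof.* Clearly $\mathfrak I\subset\mathcal V_T$. Let $f=\sum_nf_n\in\mathcal V_T$ with $f_n\in\mathcal R_n$, and put $f^L=\sum_{\|n\|_\infty\le L}f_n$. Then $f^L\to f$, and $f^L-Pf^L\in\mathfrak I$ by Lemma 3. It suffices to show that $Pf^L\to0$.

Write $|m|=(|m_1|,\dots,|m_N|)$. Since $a_i^{-1}$ is linear in the entries of $a_i$, the function $\tau_m$ has degree at most $|m_i|$ in those entries. So it has components only in the $\mathcal R_n$ with $n_i\le|m_i|$ for all $i$. As $|\tau_m|\le2$ on $G^N$, (5) gives
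$$\|\tau_m\|\le2w_{|m|}.$$

The coefficient $\widehat{f^L}(m)$ vanishes if $\|m\|_\infty>L$. Otherwise it equals $-\sum_{\|n\|_\infty>L}\hat f_n(m)$, because $\hat f(m)=0$. Therefore
$$\|Pf^L\|\le\sum_{\|n\|_\infty>L}\ \sum_{\|m\|_\infty\le L}|\hat f_n(m)|\,w_{|m|}.$$
In a nonzero term we have $|m_i|\le n_i$ for all $i$. At an index where $n_i$ is largest, the inequality is strict, since $|m_i|\le L<n_i$. By (5), it follows that $w_{|m|}\le e^{-\beta\|n\|_\infty}w_n$. Using (8) and $w_n\|f_n\|_2\le\|f\|$, we obtain
$$\|Pf^L\|\le\|f\|\sum_{\|n\|_\infty>L}(\|n\|_\infty+1)^N\,e^{-\beta\|n\|_\infty}.$$
This is the tail of a convergent series. ∎

## 4. The product rule: proof of Theorem 1(a)

The first step works for every compact group $G$. For each irreducible representation $\pi$ of $G^N$, decompose $V_\pi$ under the diagonal subgroup. That is, choose isometric $G$-maps $\alpha:V_\lambda\to V_\pi$ with irreducible sources and $\sum\alpha\alpha^*=1$. For $G$-maps $\alpha,\alpha'$ with the same source, put
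$$F_\pi(\alpha,\alpha')=\operatorname{tr}\big(\alpha'^*\pi(\cdot)\alpha\big).$$

Take two such functions, with sources $V_{\lambda_1}$ and $V_{\lambda_2}$. Let the isometries $S:V_\pi\to V_{\pi_1}\otimes V_{\pi_2}$ run through a decomposition under $G^N$. Let the isometries $\iota:V_\lambda\to V_{\lambda_1}\otimes V_{\lambda_2}$ run through a decomposition under $G$. By Schur's lemma there are numbers $U_\alpha,U'_{\alpha'}$, depending on $S$ and $\iota$, such that
$$S^*(\alpha_1\otimes\alpha_2)\iota=\sum_\alpha U_\alpha\,\alpha,\qquad S^*(\alpha_1'\otimes\alpha_2')\iota=\sum_{\alpha'}U'_{\alpha'}\,\alpha' .$$
Inserting $\pi_1\otimes\pi_2=\sum_SS\pi S^*$ and $1=\sum_\iota\iota\iota^*$ gives
$$\begin{aligned}F_{\pi_1}(\alpha_1,\alpha_1')\,F_{\pi_2}(\alpha_2,\alpha_2')&=\operatorname{tr}\big((\alpha_1'\otimes\alpha_2')^*(\pi_1\otimes\pi_2)(\alpha_1\otimes\alpha_2)\big)\\&=\sum_{S,\iota,\alpha,\alpha'}U_\alpha\overline{U'_{\alpha'}}\,F_\pi(\alpha,\alpha').\end{aligned}\tag{10}$$
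After normalization, this is the general multiplication law [FJRS, Proposition 3.10].

Now let $G=\mathrm{SU}(2)$. There is one map $S$ for each $\mathbf j$ with all $(j_1^i,j_2^i,j^i)$ admissible. It is $S=S_N$, where
$$S_1=\iota^{j^1}_{j_1^1j_2^1},\qquad S_i^*=\big(S_{i-1}\otimes\iota^{j^i}_{j_1^ij_2^i}\big)^*\sigma .$$
Put $X_i(l)=S_i^*(\alpha_1^{(i)}\otimes\alpha_2^{(i)})\,\iota^l_{l_1^il_2^i}$. Then $X_1(l)$ is the identity for $l=j^1$ and zero otherwise. For $i\ge2$, substitute (2), move $\sigma$ to the right, and apply (6). The last tensor factor in $S_i^*$ selects $k_6=j^i$, so
$$X_i(l)=\sum_k\begin{pmatrix}l_1^{i-1}&l_2^{i-1}&k\\ j_1^i&j_2^i&j^i\\ l_1^i&l_2^i&l\end{pmatrix}\big(X_{i-1}(k)\otimes1\big)\,\iota^l_{kj^i}.$$
Iterating and comparing with (2) gives
$$X_N(j)=\sum_{\mathbf l:\ l^N=j}U(\mathbf l;\mathbf l_1,\mathbf l_2)\,\alpha_{\mathbf l}.$$
These coefficients are real. Substituting them in (10) and restoring the factors $\sqrt{d_{\mathbf j}/d_j}$ gives (3). ∎

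## 5. The matrices: proof of Theorem 1(b)

By (a), $\mathsf C[\chi_K]$ is the matrix of multiplication by $\chi_K$. It suffices to prove the identities between functions that correspond to (4).

**The matrices $Q$ and $A$.** Put $g_{rs}=\frac12\operatorname{tr}(v_rv_s)$. By (9), for all indices,
$$\operatorname{tr}([a_r,a_s][a_t,a_u])=\operatorname{tr}\big(v_r[v_s,[v_t,v_u]]\big)=8(g_{ru}g_{st}-g_{rt}g_{su}).\tag{11}$$

Fix $r<s$, and write $\xi=\operatorname{tr}a_r$, $\eta=\operatorname{tr}a_s$ and $\zeta=\operatorname{tr}(a_ra_s)$. Then $\operatorname{tr}(a_ra_s^{-1})=\xi\eta-\zeta$.

Let $X=D^k(a_r)$ and $Y=D^k(a_s)$. The traces of $X\otimes Y$ against the symmetric and antisymmetric projections are $\frac12(\operatorname{tr}X\operatorname{tr}Y\pm\operatorname{tr}XY)$. Its trace against the spin $0$ projection is $\operatorname{tr}(XY^{-1})/d_k$. We also have
$$S^2V_{1/2}\cong V_1\cong\Lambda^2V_1,\qquad \operatorname{tr}D^1(a)=(\operatorname{tr}a)^2-1 .$$
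Hence $\chi_r=\xi^2-1$, $\chi_s=\eta^2-1$, and
$$\begin{aligned}
\chi_{rs}^{1/2,0}&=\xi\eta-\zeta,&\qquad \sqrt3\,\chi_{rs}^{1/2,1}&=\xi\eta+\zeta,\\
\chi_{rs}^{1,0}&=(\xi\eta-\zeta)^2-1,&\qquad \tfrac2{\sqrt3}\,\chi_{rs}^{1,1}&=(\xi^2-1)(\eta^2-1)-(\zeta^2-1).
\end{aligned}$$
It follows that
$$g_{rr}=\frac{\xi^2-4}4=\frac{\chi_r-3}4,\qquad g_{rs}=\frac{2\zeta-\xi\eta}4=\frac{\sqrt3}8\chi_{rs}^{1/2,1}-\frac38\chi_{rs}^{1/2,0}.$$
So $\Gamma_{rs}$ is the matrix of multiplication by $g_{rs}$, and (11) gives $Q$. Formula (11) also gives
$$p_{rs}=8(g_{rs}^2-g_{rr}g_{ss})=2(\xi^2+\eta^2+\zeta^2-\xi\eta\zeta-4)=\chi_r+\chi_s+\chi_{rs}^{1,0}-\tfrac2{\sqrt3}\chi_{rs}^{1,1}-3,$$
which is the formula for $A$. With $+2/\sqrt3$, the last expression would take the value $12$ at $(1,\dots,1)$.

**The matrix $B$.** On $V_{1/2}^{\otimes3}$, let $D=a_r\otimes a_s\otimes a_t$, and let $\rho|ijk\rangle=|jki\rangle$. Then
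$$p_{rst}=\operatorname{tr}\big(D(\rho-\rho^{-1})\big),\qquad \chi_{rst}^{ll'}=2\operatorname{tr}(D\,\alpha_l\alpha_{l'}^*).$$
Here $\alpha_0$ and $\alpha_1$ are the two spin $\frac12$ embeddings (2). With $e_1=|{-}{+}{+}\rangle$, $e_2=|{+}{-}{+}\rangle$ and $e_3=|{+}{+}{-}\rangle$, they satisfy
$$\alpha_0|{+}\rangle=\frac{e_2-e_1}{\sqrt2},\qquad \alpha_1|{+}\rangle=\frac{2e_3-e_1-e_2}{\sqrt6}.$$
The operator $\rho-\rho^{-1}$ is real and antisymmetric, commutes with $G$, and kills the symmetric tensors. By Schur's lemma it equals $c\,(\alpha_0\alpha_1^*-\alpha_1\alpha_0^*)$ for some $c$. It sends $e_2-e_1$ to $e_1+e_2-2e_3$, so $c=\sqrt3$. Thus
$$p_{rst}=\tfrac{\sqrt3}2\big(\chi_{rst}^{01}-\chi_{rst}^{10}\big).$$
This is the formula for $B$. ∎

## 6. Proof of Theorem 1(c) and (d)

By (b), the functions in (c) are the products $p\chi_I$, with $p$ running through (1). They span $\mathfrak I$. Since $\mathcal V_T$ is closed, (c) follows from Lemma 4.

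Take scalar products to be linear in the second argument. The matrices $M$ are real, so (d2) says that $\varphi$ is orthogonal to all the functions in (c). Thus (d1) and (d2) are equivalent.

If $\varphi\in\mathcal H_T$, then Lemma 3 and the reality of (7) give
$$\|\chi_I\|^2\varphi^I=\langle\chi_I,\varphi\rangle=\langle P\chi_I,\varphi\rangle=\sum_m\tfrac12\langle\tau_m,\varphi\rangle\,\hat\chi_I(m).$$
This is (d3). Conversely, (d3) gives $\langle f,\varphi\rangle=\sum_mb_m\overline{\hat f(m)}$ for all $f\in\mathcal R$. This vanishes on $\mathfrak I$, so $\varphi\in\mathcal H_T$ by Lemma 4. ∎

## 7. The counterexample: proof of Theorem 2

For $N\le2$ there are no two distinct pairs $r<s$ and $t<u$. Let $N\ge3$. For $z\in\mathbb C^\times$ and $\varepsilon\in\mathbb C$, let $\gamma(z,\varepsilon)$ be the tuple
$$a_1=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\quad a_2=\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix},\quad a_3=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad a_4=\dots=a_N=1 .$$
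Put $\delta=z-z^{-1}$. Then
$$[a_1,a_2]=\begin{pmatrix}0&\delta\varepsilon\\0&0\end{pmatrix},\qquad [a_1,a_3]=\begin{pmatrix}0&0\\-\delta&0\end{pmatrix},\qquad [a_2,a_3]=\begin{pmatrix}\varepsilon&0\\0&-\varepsilon\end{pmatrix}.$$
Consequently, at $\gamma(z,\varepsilon)$,
$$p_{23}=2\varepsilon^2,\qquad p_{123}=\delta\varepsilon,\qquad q_{1213}=-\delta^2\varepsilon,$$
and all other $p_{rs}$ and $p_{rst}$ vanish.

Let $h$ be any $G$-invariant holomorphic function. It is also $G_{\mathbb C}$-invariant. Conjugating $\gamma(z,0)$ by $\operatorname{diag}(c,c^{-1})$ and letting $c\to\infty$ shows that
$$h(\gamma(z,0))=h(a_1,1,\dots,1)=:h_0(z).$$
Since $a_1$ is conjugate to $a_1^{-1}$, we have $h_0(z)=h_0(z^{-1})$.

Define
$$\Lambda_z(f)=\frac{\partial}{\partial\varepsilon}\Big|_{\varepsilon=0}\Big(f(\gamma(z,\varepsilon))+f(\gamma(z^{-1},\varepsilon))\Big).$$
This is a continuous linear functional on $\mathcal H$. Since $\delta$ changes sign under $z\mapsto z^{-1}$, we get, for all indices,
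$$\Lambda_z(p_{rs}h)=0,\qquad \Lambda_z(p_{rst}h)=0,\qquad \Lambda_z(q_{1213}h)=-2\delta^2h_0(z).$$

Every $\Lambda_z$ therefore annihilates the closed span of the $p_{rs}\chi_I$ and $p_{rst}\chi_I$. Now let $h$ be a nonzero polynomial in $\operatorname{tr}a_1$. Then $q_{1213}h\in\mathcal V_T$, and $\Lambda_z(q_{1213}h)\ne0$ for some $z$. So $\mathcal V_T$ contains an infinite-dimensional subspace that meets this closed span only in $0$. ∎

The computation allows arbitrary invariant holomorphic multipliers $h$. Hence no choice of domain for the multiplication operators rescues the printed statement.

It also shows directly that the ideal generated by the $p_{rs}$ and $p_{rst}$ is not radical for $N\ge3$. Put $X=[v_1,v_2]$ and $Y=[v_1,v_3]$. By (9),
$$[X,Y]=-2p_{123}v_1,\qquad \operatorname{tr}([X,Y]^2)=2\big((\operatorname{tr}XY)^2-\operatorname{tr}X^2\operatorname{tr}Y^2\big).$$
Therefore
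$$q_{1213}^2=p_{12}p_{13}+\big((\operatorname{tr}a_1)^2-4\big)\,p_{123}^2 .$$
Thus $q_{1213}^2$ lies in that ideal, whereas $q_{1213}$ does not.
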